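\documentclass[aps,pre,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Aom}{\A_{\mathrm{OM}}}
\newcommand{\Sd}{\mathcal{S}_\delta}
\newcommand{\E}{\mathbb{E}}
\newcommand{\EQ}{\mathbb{E}_{\mathbb{Q}}}
\newcommand{\W}{\mathbb{W}_D}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Err}{\mathcal{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Cov}{\operatorname{Cov}}

\begin{document}

\title{Tube Probabilities of Attention-Driven World Models:\\ A Resolution-Dependent Onsager--Machlup Action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A latent dynamics that attends to its own past has a nonlocal Onsager--Machlup action, and the local action has been proposed as its short-memory limit. That reduction was controlled only for the kinetic term and for a restricted class of convolution kernels. We determine the whole action for every smooth causal drift with additive noise, including multi-head softmax attention with non-separable scores. For a tube of radius $\delta$ around a regular path the error is $O(\delta^2)$, which is optimal. The bound is uniform in the shape and duration of the memory, and it grows only linearly with the horizon when the memory fades. The Jacobian term is the trace of the drift's linear response, with lag $u$ weighted by an explicit universal function of $Du/\delta^2$, where $D$ is the diffusion constant. As a consequence, the small-tube and short-memory limits do not commute. For a convolution drift with nonconstant divergence, the local action is recovered if and only if the memory is short compared with $\delta^2/D$, and we give the crossover in closed form. We also show that memory alone violates the cycle condition for detailed balance for every nonlinear drift, gradient or not.
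\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A world model ranks possible futures, and attention~\cite{vaswani} makes that ranking depend on the whole past. For a Markovian latent dynamics $dz=f(z)\,dt+\sqrt{2D}\,dW$, narrow tubes around paths $\varphi$ are ranked by the Onsager--Machlup action~\cite{om,durr}
\begin{equation}
\Aom[\varphi]=\int_0^T\Big[\frac{|\dot\varphi-f(\varphi)|^2}{4D}+\frac12\nabla\!\cdot f(\varphi)\Big]dt .
\label{eq:om}
\end{equation}
Kim used this functional to describe prediction and planning in world models~\cite{kim1}, and then asked when it survives the addition of memory~\cite{kim2}. In Ref.~\cite{kim2} the drift is a convolution $K*f$ with a completely monotone kernel of width $\tau$. The first, kinetic, term of Eq.~\eqref{eq:om} is shown there to be the leading order of an expansion in $\epsilon=\tau/\tau_{\rm dyn}$.

That analysis leaves three points open. Attention is reduced to a convolution by a separability ansatz. The path measure is constructed only for finite sums of exponentials. The second, Jacobian, term of Eq.~\eqref{eq:om} is absent at every $\tau>0$, and its return at $\tau=0$ is attributed to a discretization convention. The last point affects the main claim, because the missing term is of order $\epsilon^0$.

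We settle all three by computing the probability of a tube of radius $\delta$ with an error that does not depend on the memory. No convention enters. For a convolution drift the result is
\begin{equation}
\frac1{4D}\int_0^T|\dot\varphi-K*f(\varphi)|^2dt+\frac\chi2\int_0^T\nabla\!\cdot f(\varphi)\,dt+O(\delta^2),
\qquad \chi=\int_0^\infty K(u)\,\Theta\Big(\frac{Du}{\delta^2}\Big)du,
\label{eq:preview}
\end{equation}
where $\Theta$ decreases from one to zero and depends only on the dimension. Theorem~1 gives the corresponding formula for an arbitrary smooth causal drift. Theorem~2 gives a necessary and sufficient condition for recovering $\Aom$, and Theorem~3 identifies the short-memory limit of non-separable attention.

The two ends of the crossover are known. The value $\chi=1$ is the classical theorem for Markov diffusions~\cite{durr,tw,fk}, whose probabilistic proofs use conditional exponential estimates~\cite{sz} and ergodic averaging inside the tube~\cite{ht}. Kappler and Adhikari computed its finite-radius corrections~\cite{ka}. The value $\chi=0$ is the path-independent Jacobian familiar from delayed Langevin equations~\cite{rmt}. For a fixed finite Markov embedding it also follows from the theory of degenerate diffusions~\cite{ab}. The closest rigorous result we know is that of Huang, Zhang and Zimmer~\cite{hzz}. They allow multiplicative noise, which we do not, and obtain a relative error $O(\delta)$ for each fixed finite-dimensional system. Their constant depends on the system, so it does not control the limit $\tau\to0$.

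Two related effects have been described elsewhere. The divergence term is known to disappear under Euler discretization~\cite{dutra,liu}. Competing fast scales are known to interpolate between It\^o and Stratonovich drifts for multiplicative noise~\cite{kps,pesce}, whereas here the noise is additive and one of the scales is set by the observer. Our tools are also established ones: Brownian motion conditioned to stay in a domain~\cite{pinsky}, intrinsic ultracontractivity~\cite{ds} and Gordin's martingale decomposition~\cite{gordin}. To our knowledge, the memory-uniform estimate and the general lag weighting that it yields are new.

\section{Model: causal drifts observed at finite resolution}
\label{sec:model}

\subsection{From causal self-attention to a response measure}
\label{sec:attention}
The latent state $z\in\mathbb R^d$ obeys
\begin{equation}
dz(t)=b_t[z]\,dt+\sqrt{2D}\,dW(t),\qquad 0\le t\le T,
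\label{eq:sde}
\end{equation}
where $b_t$ depends on the path up to time $t$. The path for $t\le0$ is a prescribed bounded context. We choose the unit of time so that $T\ge1$. The main example is a multi-head attention layer,
\begin{equation}
b_t[z]=g(z(t))+\sum_i\int a^i_t(du)\,v_i(z(t-u)),\qquad
a^i_t(du)=\frac{e^{\sigma_i(z(t),z(t-u),u)}\mu_i(du)}{\int e^{\sigma_i(z(t),z(t-u'),u')}\mu_i(du')}.
\label{eq:attn}
\end{equation}
Each $\mu_i$ is an arbitrary probability measure on lags $u\in[0,\infty)$. The score $\sigma_i(q,k,u)$ may couple query, key and lag. We take $g$, $v_i$ and $\sigma_i$ to be $C^3$ in their state arguments. Their values and derivatives are bounded on bounded sets, uniformly in $u$. The \emph{convolution model} is the case of one head with $g=0$, $\sigma=0$ and $v=f$. It contains the model of Ref.~\cite{kim2}, where $\mu(du)=K(u)\,du$.

The first variation of the drift at a path $\varphi$ has the form $\int B_t(du)\,y(t-u)$. We call the matrix-valued measure $B_t$ the \emph{response measure}. Let $\mu_\circ$ be the unit mass at $u=0$. Differentiating Eq.~\eqref{eq:attn} gives
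\begin{equation}
B_t(du)=\mu_\circ(du)\Big[\nabla g+\sum_i\Cov_{a^i_t}(v_i,\nabla_q\sigma_i)\Big]
+\sum_i a^i_t(du)\big[\nabla v_i+(v_i-\bar v_i)\otimes\nabla_k\sigma_i\big].
\label{eq:response}
\end{equation}
Here the query is $\varphi(t)$, the key is $\varphi(t-u)$, and $\bar v_i$ is the $a^i_t$-average of $v_i$.

\subsection{Path space and tube action}
Let $P$ be the law of a weak solution of Eq.~\eqref{eq:sde}, and let $\W$ be the law of $\sqrt{2D}\,W$. Write $\|y\|=\sup_{0\le t\le T}|y(t)|$, with $|\cdot|$ the Euclidean norm. A reference path $\varphi$ equals the context for $t\le0$ and is absolutely continuous on $[0,T]$. Its \emph{tube action} and \emph{residual} are
\begin{equation}
\Sd[\varphi]=-\ln\frac{P(\|z-\varphi\|<\delta)}{\W(\|y\|<\delta)},\qquad r(t)=\dot\varphi(t)-b_t[\varphi].
\end{equation}
The action of Ref.~\cite{kim2} is defined through differences of $\Sd$ in the limit $\delta\to0$.

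\subsection{Scale separation}
A tube has its own time scale $\delta^2/D$, the time needed to diffuse across it. A memory of width $\tau$ is therefore described by two numbers,
\begin{equation}
\epsilon=\tau/\tau_{\rm dyn},\qquad \zeta=D\tau/\delta^2 .
\end{equation}
Theorem~1 restricts neither. For a general lag law $\mu$ we use the truncated moments
\begin{equation}
\bar m=\int\min(1,u)\,\mu(du),\qquad \bar\zeta=\int\min(1,Du/\delta^2)\,\mu(du),
\end{equation}
which are finite even for heavy tails.

\subsection{Assumptions}
Perturbations $y$ are continuous and vanish for $t\le0$. The hypotheses involve a single constant $M$.

(A1) \emph{Smooth response.} For $\|y\|\le1$,
\begin{equation}
b_t[\varphi+y]=b_t[\varphi]+b^{(1)}_t[y]+b^{(2)}_t[y]+b^{(3)}_t[y],\qquad |b_t^{(k)}[y]|\le M\|y\|^k,
\end{equation}
where all terms are measurable and causal. The term $b^{(2)}_t$ is even in $y$, and $b_t^{(1)}[y]=\int B_t(du)\,y(t-u)$ with $B_t$ of total variation at most $M$.

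(A2) \emph{Finite energy.} We have $r\in L^2[0,T]$ and $\int_0^T|r|\,dt\le MT$. The roughness of $r$ is measured by
\begin{equation}
\eta(\delta)=\inf_{r=r_1+r_2}\big\{\delta\,\|r_1\|_{BV}+\|r_2\|_{L^2}\big\},
\end{equation}
where $\|r_1\|_{BV}$ is the supremum of $|r_1|$ plus the total variation of $r_1$. By density $\eta(\delta)\to0$ as $\delta\to0$, and $\eta(\delta)=O(\delta)$ if $r$ has bounded variation.

(A3) \emph{Fading memory}, needed only for uniformity in $T$. The residual is bounded by $M$ and $M$-Lipschitz. There is a nonincreasing function $\rho\ge0$ with $\int_0^\infty\rho\le M$ such that
\begin{equation}
|b^{(k)}_t[y]-b^{(k)}_t[y']|\le\rho(\ell)\,\delta^k,\qquad k=1,2,
\end{equation}
whenever $\|y\|,\|y'\|\le\delta\le1$ and $y=y'$ on $[t-\ell,t]$.

The layer~\eqref{eq:attn} satisfies (A1) with $M$ independent of the lag laws. Indeed, each $\mu_i$ has unit mass and the softmax denominators are bounded below, so the $k$th derivative of $\theta\mapsto b_t[\varphi+\theta y]$ is at most $C\|y\|^k$ for $k\le3$. The chain rule extends (A1) to any fixed stack of such layers and smooth pointwise maps.

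Call $\varphi$ \emph{regular} if it is bounded and Lipschitz on $(-\infty,T]$ and $\dot\varphi$ is Lipschitz on $[0,T]$. The layer commutes with time shifts and is Lipschitz in the uniform norm on bounded sets. Hence a regular path has a Lipschitz residual, with a constant independent of the $\mu_i$. If the mean lags are finite, (A3) then holds with $\rho(\ell)=C\sum_i\mu_i((\ell,\infty))$.

\section{The tube action and its short-memory limits}
\label{sec:result}

We show that $\Sd$ is approximated, uniformly in the memory, by
\begin{equation}
\A_\delta[\varphi]=\frac1{4D}\int_0^T|r|^2dt+J_\delta[\varphi],\qquad
J_\delta[\varphi]=\frac12\int_0^Tdt\int\Theta\Big(\frac{Du}{\delta^2}\Big)\tr B_t(du).
\label{eq:action}
\end{equation}
We first construct $\Theta$, then prove the error bound, and then take the short-memory limits.

\subsection{The lag weight is universal and completely monotone}
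\label{sec:theta}
Put $\nu=d/2$, and let $j_{\nu,n}$ be the positive zeros of the Bessel function $J_\nu$. Let $\psi>0$ be the normalized Dirichlet ground state of $-\Delta$ in the unit ball. It is radial and decreasing, with eigenvalue $\lambda_0=j_{\nu-1,1}^2$. Set $H=-\Delta-\lambda_0$.

The ground-state transform of Brownian motion~\cite{pinsky} is the diffusion
\begin{equation}
d\xi=\beta(\xi)\,ds+\sqrt2\,dW,\qquad \beta=2\nabla\psi/\psi,
\label{eq:taboo}
\end{equation}
which never leaves the ball. Denote its law by $\mathbb Q$, its semigroup by $U_sF=\psi^{-1}e^{-sH}(\psi F)$, and its invariant law by $\pi(dx)=\psi^2dx$.

The function $x_a\psi$ belongs to the Dirichlet domain of $H$, and $H(x_a\psi)=-2\partial_a\psi$. Using reflection and permutation symmetry, we obtain
\begin{equation}
\pi\big(x_b\,U_s\beta_a\big)=-\langle x_b\psi,He^{-sH}x_a\psi\rangle=-\delta_{ab}\,\Theta(s),
\label{eq:thetadef}
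\end{equation}
which defines $\Theta$.

The function $x_1\psi$ overlaps only the normalized eigenfunctions $\psi_n$, $n\ge1$, that equal $x_1$ times a radial function. Their eigenvalues are $\lambda_n=j_{\nu,n}^2$. Put $\gamma_n=\lambda_n-\lambda_0$. Since $(\Delta+\lambda_0)\partial_1\psi=0$, Green's formula gives
\begin{equation}
\gamma_n\langle\psi_n,x_1\psi\rangle=-2\langle\psi_n,\partial_1\psi\rangle,\qquad
\gamma_n\langle\psi_n,\partial_1\psi\rangle=-\oint\partial_r\psi_n\,\partial_1\psi .
\end{equation}
Rellich's identity~\cite{rellich} states that $\oint(\partial_r u)^2=2\lambda$ for a normalized Dirichlet eigenfunction $u$ of the unit ball with eigenvalue $\lambda$. Both factors in the surface integral are proportional to $x_1$, so the square of that integral is $2\lambda_n\cdot2\lambda_0/d$. Therefore
\begin{equation}
\Theta(s)=\sum_{n\ge1}p_ne^{-\gamma_ns},\qquad
p_n=\gamma_n\langle\psi_n,x_1\psi\rangle^2=\frac{16\lambda_0\lambda_n}{d\,\gamma_n^3}.
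\label{eq:theta}
\end{equation}
Two sum rules follow from $H(x_1\psi)=-2\partial_1\psi$:
\begin{equation}
\sum_np_n=-2\langle x_1\psi,\partial_1\psi\rangle=1,\qquad
\bar\gamma:=\sum_np_n\gamma_n=4\|\partial_1\psi\|_{L^2}^2=\frac{4\lambda_0}d .
\label{eq:sumrules}
\end{equation}
The $p_n$ are the oscillator strengths of a quantum particle in a spherical box, and the first identity is the Thomas--Reiche--Kuhn sum rule. In one dimension $p_n=256n^2/[\pi^2(4n^2-1)^3]$. Thus $\Theta$ is completely monotone with $\Theta(0)=1$, and Jensen's inequality gives
\begin{equation}
e^{-\bar\gamma s}\le\Theta(s)\le e^{-\gamma_1s}.
\label{eq:sandwich}
\end{equation}

\subsection{Tube probabilities from conditioning}
\label{sec:proof}
Assume (A1), (A2) and $0<\delta\le\delta_*:=\min(1/8,\sqrt D/2)$. Constants $C$ depend only on $d$, $D$ and $M$, while constants $C_T$ may also depend on $T$.

\emph{Step 1: change of measure.} Let $\E$ denote expectation under $\W$ conditioned on $\|y\|<\delta$. The deviation $y=z-\varphi$ has drift $-r+e_t$, where $e_t=b_t^{(1)}+b_t^{(2)}+b_t^{(3)}$ is bounded until $y$ leaves the tube. Girsanov's theorem, applied up to the exit time, gives
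\begin{equation}
e^{\A_\delta-\Sd}=\E\,e^{X_1+X_2+X_3+X_4},
\end{equation}
where, with It\^o integrals over $[0,T]$,
\begin{align}
X_1&=-\frac1{2D}\int r\cdot dy,&
X_2&=\frac1{2D}\int\big(b^{(2)}_t\cdot dy+r\cdot b^{(1)}_t\,dt\big),\nonumber\\
X_3&=\frac1{2D}\int b^{(1)}_t\cdot dy+J_\delta,&
X_4&=\frac1{2D}\int b^{(3)}_t\cdot dy+\frac1{4D}\int\big[2r\cdot(b^{(2)}_t+b^{(3)}_t)-|e_t|^2\big]dt .
\end{align}
Put $\Err(X)=\max(|\E X|,\ln\E e^{4X})$. Jensen's inequality from below and H\"older's inequality from above yield
\begin{equation}
|\Sd-\A_\delta|\le\sum_{i=1}^4\Err(X_i).
\label{eq:holder}
\end{equation}

\emph{Step 2: a martingale bound.} Let $\G_k$ be a filtration with $\G_0$ trivial, and let $V=\sum_{k=0}^{n-1}V_k$ with $V_k$ measurable for $\G_{k+1}$. Suppose there are numbers $\bar V_k$ such that, for all $j$,
\begin{equation}
\E[e^{|V_j|}\mid\G_j]\le C_0,\qquad \sum_{k\ge j}\big|\E[V_k\mid\G_j]-\bar V_k\big|\le C_0 .
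\label{eq:gordinhyp}
\end{equation}
Then, with $\bar V=\sum_k\bar V_k$ and $C_1$ depending only on $C_0$,
\begin{equation}
|\E V-\bar V|\le C_0,\qquad \ln\E e^{\theta(V-\E V)}\le C_1\theta^2n\quad\text{for }|\theta|\le\tfrac12 .
\label{eq:gordin}
\end{equation}
The first bound is the case $j=0$. For the second, write $V-\E V=\sum_j\Delta_j$ as in Ref.~\cite{gordin}, with
\begin{equation}
\Delta_j=V_j-\E[V_j\mid\G_j]+\sum_{k>j}\big(\E[V_k\mid\G_{j+1}]-\E[V_k\mid\G_j]\big).
\end{equation}
These are martingale differences, and $|\Delta_j|\le|V_j|+3C_0$. The inequality $e^x\le1+x+x^2e^{|x|}$ gives $\E[e^{\theta\Delta_j}\mid\G_j]\le1+C_1\theta^2$. Iterating in $j$ proves the claim.

\emph{Step 3: the conditioned process.} Rescale by $y(t)=\delta\,\xi_s$ with $s=Dt/\delta^2$, and put $N=DT/\delta^2$. Cut $[0,T]$ into $\lfloor T\rfloor$ equal \emph{stretches}. Cut each stretch into equal \emph{blocks} whose rescaled length lies in $[1,2)$. Let $0=s_0<\dots<s_n=N$ be the block endpoints, so that $n\le N$. Let $\F_s$ be the filtration of $\xi$, and put $\G_k=\F_{s_k}$.

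On paths that survive up to time $N$, the density of $\mathbb Q$ with respect to Brownian motion is $e^{\lambda_0N}\psi(\xi_N)/\psi(\xi_0)$. Hence
\begin{equation}
\E[F\mid\F_s]=\frac{\EQ[wF\mid\F_s]}{\EQ[w\mid\F_s]},\qquad w=\frac1{\psi(\xi_N)}\ge\frac1{\max\psi}.
\label{eq:weight}
\end{equation}

We use one analytic input, the intrinsic ultracontractivity of the ball~\cite{ds}: its Dirichlet heat kernel at time one is at most $C\psi(x)\psi(x')$. Thus $U_1$ maps $L^1(\pi)$ boundedly into $L^\infty$. If $\gamma\in(0,\gamma_1]$ is the spectral gap of $H$, it follows that
\begin{equation}
\|U_sF-\pi(F)\|_\infty\le Ce^{-\gamma s}\|F\|_{L^2(\pi)}\qquad(s\ge1).
\label{eq:mix}
\end{equation}
Both $\beta$ and $1/\psi$ belong to $L^2(\pi)$. In particular $\EQ[w^2\mid\G_j]\le C$ for $j<n$.

The drift $\beta$ is singular at the boundary, but its time integral is controlled. It points toward the origin and is bounded on $|x|\le1/2$, so $|\beta(x)|\le C-2x\cdot\beta(x)$. It\^o's formula for $|\xi|^2$ then gives, on any block,
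\begin{equation}
\int|\beta(\xi_s)|\,ds\le C+2\sqrt2\int\xi\cdot dW .
\end{equation}
Let $h$ be adapted with $|h|\le C$. By Eq.~\eqref{eq:taboo}, the integral of $h\cdot d\xi$ over a block is bounded in modulus by a constant plus the moduli of two Brownian integrals with bounded integrands. Its conditional exponential moments under $\mathbb Q$ are therefore bounded, for each fixed order. Equation~\eqref{eq:weight} and the Cauchy--Schwarz inequality transfer these bounds to $\E$. Applying Jensen's inequality on each block and iterating, we obtain
\begin{equation}
\E\Big[\exp\Big(\theta\Big|\int_{s_j}^{s_k}h\cdot d\xi\Big|\Big)\,\Big|\,\G_j\Big]\le e^{C\theta(k-j)},\qquad 0\le\theta\le1 .
\label{eq:block}
\end{equation}

\emph{Step 4: the Jacobian term.} Set $\xi_s=0$ for $s<0$. With $t=\delta^2s/D$, define
\begin{equation}
V_k=\int_{s_k}^{s_{k+1}}\Big[\int B_t(du)\,\xi_{s-Du/\delta^2}\Big]\cdot d\xi_s,\qquad
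\bar V_k=-\int_{s_k}^{s_{k+1}}ds\int\Theta\Big(\frac{Du}{\delta^2}\Big)\tr B_t(du).
\end{equation}
Then $X_3=\delta^2(V-\bar V)/2D$. The first condition in Eq.~\eqref{eq:gordinhyp} follows from Eq.~\eqref{eq:block}. The second rests on an estimate that is \emph{uniform in the lag} $\ell\ge0$. For $L:=s-s_j\ge2$, we claim that
\begin{equation}
\Big|\EQ\big[\xi^b_{s-\ell}\,\beta_a(\xi_s)\mid\G_j\big]+\delta_{ab}\Theta(\ell)\Big|\le Ce^{-\gamma L/2}.
\label{eq:key}
\end{equation}

Suppose first that $\ell\ge L/2$. Condition at time $\max(s_j,s-\ell)$, when $\xi_{s-\ell}$ is already known. At least $L/2\ge1$ units of time remain until $s$, and $\pi(\beta)=0$. By Eq.~\eqref{eq:mix} the expectation is $O(e^{-\gamma L/2})$. So is $\Theta(\ell)$, by Eq.~\eqref{eq:sandwich}.

Suppose next that $\ell<L/2$. The expectation then equals $U_{L-\ell}F(\xi_{s_j})$, where $F=x_bU_\ell\beta_a$. We have $\|F\|_{L^2(\pi)}\le\|\beta\|_{L^2(\pi)}$, and $\pi(F)=-\delta_{ab}\Theta(\ell)$ by Eq.~\eqref{eq:thetadef}. Since $L-\ell>L/2$, Eq.~\eqref{eq:mix} applies again. This proves Eq.~\eqref{eq:key}.

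The Brownian part of $d\xi$ has zero conditional mean under $\mathbb Q$. Integrating Eq.~\eqref{eq:key} against $B_t(du)\,ds$ therefore gives
\begin{equation}
\big|\EQ[V_k\mid\G_j]-\bar V_k\big|\le Ce^{-\gamma(k-j)/2}
\end{equation}
for $k\ge j+2$. The same bound holds for $k=j,j+1$, because both terms are bounded.

It remains to include the weight $w$. By Eq.~\eqref{eq:weight},
\begin{equation}
\E[V_k\mid\G_j]-\EQ[V_k\mid\G_j]=\frac{\Cov_{\mathbb Q}(V_k,w\mid\G_j)}{\EQ[w\mid\G_j]} .
\end{equation}
For $k\le n-2$ we may replace $w$ in the covariance by $\EQ[w\mid\G_{k+1}]$. By Eq.~\eqref{eq:mix}, this differs from a constant by at most $Ce^{-\gamma(n-k)}$. For $k=n-1$ the covariance is bounded by the Cauchy--Schwarz inequality. Altogether,
\begin{equation}
\big|\E[V_k\mid\G_j]-\bar V_k\big|\le Ce^{-\gamma(k-j)/2}+Ce^{-\gamma(n-k)},
\end{equation}
which is summable in $k$. Step~2 with $\theta=2\delta^2/D$ now gives
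\begin{equation}
\Err(X_3)\le C(\delta^2+\delta^4n)\le C\delta^2T .
\end{equation}

\emph{Step 5: the remainder.} The stochastic integral in $X_4$ equals $\delta^4\int_0^Nh\cdot d\xi$ with $|h|\le C$. The time integral is at most $C\delta^2T$ in modulus, by (A1) and (A2). Equation~\eqref{eq:block} with $\theta=4\delta^4$ gives $\Err(X_4)\le C\delta^2T$.

\emph{Step 6: the odd terms at fixed horizon.} Both $X_1$ and $X_2$ change sign under $y\to-y$, so they have mean zero. We have
\begin{equation}
X_2/\delta=\delta^2\int_0^Nh\cdot d\xi+O(T),\qquad |h|\le C,
\end{equation}
so Eq.~\eqref{eq:block} gives $\E e^{|X_2|/\delta}\le C_T$. Step~2, with the single summand $X_2/\delta$ and $\theta=4\delta$, yields $\Err(X_2)\le C_T\delta^2$.

For $X_1$, split $r=r_1+r_2$. Integration by parts gives $|\int r_1\cdot dy|\le\delta\|r_1\|_{BV}$. This variable is centered, so Hoeffding's lemma gives $\ln\E e^{\theta\int r_1\cdot dy}\le\theta^2\delta^2\|r_1\|_{BV}^2/2$.

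Anderson's inequality~\cite{anderson} states that a translate of a symmetric convex set has no larger centered Gaussian measure than the set itself. Combined with the Cameron--Martin formula, it gives $\ln\E e^{\theta\int r_2\cdot dy}\le D\theta^2\|r_2\|_{L^2}^2$. The Cauchy--Schwarz inequality and optimization over the splitting yield $\Err(X_1)\le C\eta(\delta)^2$.

\emph{Step 7: the odd terms at long horizons.} Now assume (A3), and fix $i\in\{1,2\}$. Let $t_k$ be the endpoints of the stretches, and let $V_k$ be the contribution of $[t_k,t_{k+1}]$ to $X_i/\delta$. We apply Step~2 to the filtration at the times $t_k$, with $\bar V_k=0$. A stretch contains $O(\delta^{-2})$ blocks, so the exponential moment condition follows as in Step~6.

For $k>j$, put $\ell=(t_k-t_j)/3$. Take a continuous cutoff $c(t)\in[0,1]$ that vanishes before $t_j+\ell$ and equals one after $t_j+2\ell$. Define $V_k'$ by replacing $y$ with $cy$ inside $b^{(1)}_t$ and $b^{(2)}_t$. By (A3) and Eq.~\eqref{eq:block}, this changes the conditional mean at time $t_j$ by at most $C\rho(\ell)$.

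The variable $V_k'$ is an odd functional of the path after $t_j+\ell$. Let $s$ and $s'$ be the rescaled values of $t_j$ and $t_j+\ell$, so that $s'-s\ge k-j$. The conditioned process is Markov and symmetric under reflection. Hence $\E[V_k'\mid\F_{s'}]=G(\xi_{s'})$ with $G$ odd and $|G|\le C$. By Eq.~\eqref{eq:weight},
\begin{equation}
\E[V'_k\mid\F_s]=\frac{U_{s'-s}\big(G\,U_{N-s'}\psi^{-1}\big)(\xi_s)}{U_{N-s}\psi^{-1}(\xi_s)} .
\end{equation}
The function $G\,U_{N-s'}\psi^{-1}$ is odd and has bounded $L^2(\pi)$ norm. By Eq.~\eqref{eq:mix}, the ratio is $O(e^{-\gamma(k-j)})$.

The bounds $C\rho((k-j)/3)+Ce^{-\gamma(k-j)}$ are summable over $k>j$. Step~2 with $\theta=4\delta$, together with $\E X_i=0$, gives $\Err(X_i)\le C\delta^2T$.

Inserting Steps~4--7 into Eq.~\eqref{eq:holder} proves the main result.

\medskip
\noindent\textbf{Theorem 1} (uniform tube law). \emph{Hypotheses: (A1), (A2) and $0<\delta\le\delta_*$. Conclusion:
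\begin{equation}
\big|\Sd[\varphi]-\A_\delta[\varphi]\big|\le C_T\big(\delta^2+\eta(\delta)^2\big),
\end{equation}
where $C_T$ depends only on $d$, $D$, $M$ and $T$. If (A3) also holds, then
\begin{equation}
\big|\Sd[\varphi]-\A_\delta[\varphi]\big|\le C\delta^2T,
\end{equation}
where $C$ depends only on $d$, $D$ and $M$.}
\medskip

The rate $\delta^2$ is optimal. Take $b_t=-az(t)$ with $a>0$, and $\varphi=0$. It\^o's formula gives the exact identity
\begin{equation}
e^{\A_\delta-\Sd}=\E\exp\Big(-\frac{a|y(T)|^2}{4D}-\frac{a^2}{4D}\int_0^T|y|^2dt\Big).
\end{equation}
By Step~3 the density of $\xi_N$ is bounded uniformly in $\delta$. The right side is therefore at most $1-c\delta^2$ for some $c>0$.

For a fixed drift, dominated convergence gives $J_\delta\to\frac12\int\tr B_t(\{0\})\,dt$ as $\delta\to0$. The Onsager--Machlup functional thus exists for every finite-energy path, and only the instantaneous response enters its Jacobian. If the lag laws in Eq.~\eqref{eq:attn} have no atom at zero, the limiting Jacobian density is
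\begin{equation}
\tfrac12\nabla\!\cdot g+\tfrac12\sum_i\tr\Cov_{a^i_t}(v_i,\nabla_q\sigma_i).
\end{equation}
This has the covariance form found for fixed keys in Ref.~\cite{kim1}. It vanishes in the convolution model. That proves the fixed-memory action of Ref.~\cite{kim2} for $C^3$ drifts and all lag laws, including the continuous spectra left open there.

\subsection{Short-memory limits and the criterion for locality}
\label{sec:limits}
In the convolution model $\tr B_t(du)=F(t-u)\,\mu(du)$, where $F=\nabla\!\cdot f(\varphi)$. We have
\begin{equation}
\Big|\int_0^T[F(t-u)-F(t)]\,dt\Big|\le2u\sup|F|,\qquad u\,\Theta(Du/\delta^2)\le\frac{\delta^2}{\gamma_1D}.
\end{equation}
So $F(t-u)$ can be replaced by $F(t)$ in $J_\delta$ at a cost $O(\delta^2)$, however long the memory is. What remains is the weight
\begin{equation}
\chi=\int\Theta(Du/\delta^2)\,\mu(du).
\end{equation}
By Eq.~\eqref{eq:sandwich}, $1-\chi$ lies between two positive multiples of $\bar\zeta$, with factors depending only on $d$.

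For a regular path, $|\varphi(t-u)-\varphi(t)|\le C\min(1,u)$. The kinetic term therefore differs from its local value by $O(\bar m)$, and
\begin{equation}
\Sd[\varphi]=\Aom[\varphi]-\frac{1-\chi}2\int_0^T\nabla\!\cdot f(\varphi)\,dt+O(\delta^2+\bar m).
\label{eq:deficit}
\end{equation}
If $\nabla\!\cdot f$ is not constant, there are two regular paths with the same context and different values of the last integral. One rests at $z(0)$, and the other moves quickly to a point with a different divergence and stays there. This proves the following.

\medskip
\noindent\textbf{Theorem 2} (criterion for locality). \emph{Hypotheses: the convolution model with $f\in C^3$, and regular paths with a common context. Conclusion: uniformly over all lag laws $\mu$,
\begin{equation}
\Sd[\varphi]=\frac1{4D}\int_0^T|\dot\varphi-\mu*f(\varphi)|^2dt+\frac\chi2\int_0^T\nabla\!\cdot f(\varphi)\,dt+O(\delta^2).
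\label{eq:conv}
\end{equation}
Suppose that $\nabla\!\cdot f$ is not constant, and consider a sequence of models with $\delta\to0$ and $\bar m\to0$. All ratios of tube probabilities converge to those given by $\Aom$ if and only if $\bar\zeta\to0$.}
\medskip

For a kernel $K$ of fixed shape and width $\tau$, the condition reads $\tau\ll\delta^2/D$. Sending $\tau\to0$ first gives $\chi=1$. Sending $\delta\to0$ first, as the tube-limit definition of the action requires, gives $\chi=0$. Every intermediate value occurs at some finite $\zeta$. The condition $\epsilon\ll1$ thus controls the kinetic term but is not sufficient for the full action.

The path measures themselves do converge. For bounded Lipschitz $f$, the mean square of $f(z(t))-f(z(t-u))$ is at most $C\min(1,u)$. By Girsanov's formula, the relative entropy of $P$ with respect to the memoryless law is then $O(\bar m)$. This says nothing about narrow tubes, whose probabilities are of order $e^{-\lambda_0DT/\delta^2}$.

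For the exponential kernel, Eq.~\eqref{eq:theta} gives $\chi=\sum_np_n/(1+\gamma_n\zeta)$, which can be summed. Put $k^2=\zeta^{-1}-\lambda_0$. The function $\Phi=kI_{\nu-1}(k)/I_\nu(k)$ has the partial-fraction expansion $d+\sum_n2k^2/(k^2+\lambda_n)$~\cite{watson}, and it vanishes at $k^2=-\lambda_0$. Subtracting the expansion at that point gives $\Phi=\sum_n2\lambda_n/[\gamma_n(1+\gamma_n\zeta)]$. Now insert the identity $(1+x)^{-1}=1-x+x^2/(1+x)$ into $\chi$ and use Eq.~\eqref{eq:sumrules}:
\begin{equation}
\chi=1-\bar\gamma\,\zeta+2\bar\gamma\,\zeta^2\,\frac{kI_{\nu-1}(k)}{I_\nu(k)}
=1-\bar\gamma\,\zeta+2\bar\gamma\,\zeta^{3/2}+O(\zeta^2)\qquad(\zeta\to0).
\label{eq:closed}
\end{equation}
The Jacobian weight is therefore not a series in integer powers of $\tau$. Its first correction is of order $D\tau/\delta^2$, which exceeds the $O(\tau)$ kinetic correction of Ref.~\cite{kim2} by a factor of order $\delta^{-2}$.

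For the full attention layer, define the local drift and the head weights by
\begin{equation}
f=g+\sum_iv_i,\qquad
\chi_i(z)=\frac{\int\Theta(Du/\delta^2)\,e^{\sigma_i(z,z,u)}\mu_i(du)}{\int e^{\sigma_i(z,z,u)}\mu_i(du)} .
\end{equation}
Let $\bar m$ be the sum of the truncated mean lags of the heads. Replace the key $\varphi(t-u)$ by $\varphi(t)$ in Eqs.~\eqref{eq:attn} and \eqref{eq:response}. This changes $b_t[\varphi]$ by $O(\bar m)$, and it changes $B_t$ by $O(\bar m)$ in total variation. After the replacement $v_i=\bar v_i$, so both terms containing score derivatives vanish. Theorem~1 gives the limit.

\medskip
\noindent\textbf{Theorem 3} (non-separable attention). \emph{Hypotheses: the layer~\eqref{eq:attn} and a regular path. Conclusion: uniformly in the lag laws,
\begin{equation}
\Sd[\varphi]=\int_0^T\Big[\frac{|\dot\varphi-f(\varphi)|^2}{4D}+\frac12\nabla\!\cdot g(\varphi)+\frac12\sum_i\chi_i(\varphi)\,\nabla\!\cdot v_i(\varphi)\Big]dt+O(\delta^2+\bar m).
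\end{equation}}
\medskip

Each head contributes its divergence only to the extent that it attends within the time $\delta^2/D$. When the score couples lag and content, this weight depends on the state. A discretization rule that multiplies $\nabla\!\cdot f$ by one fixed number cannot in general reproduce it.

\subsection{Exactly solvable check}
\label{sec:check}
The mechanism can be tested by an independent calculation if the hard wall is replaced by the soft weight $\exp(-\frac{\kappa^2}{4D}\int z^2dt)$. This check is not used in the proofs. Take $d=1$. The ground-state process is then an Ornstein--Uhlenbeck process of rate $\kappa$, the Brownian decay rate is $\kappa/2$, and Eq.~\eqref{eq:thetadef} gives the lag weight $e^{-\kappa u}$. For $f=-az$ with $a>0$ and an exponential kernel, the analog of Eq.~\eqref{eq:conv} predicts the excess decay rate $-a/[2(1+\kappa\tau)]$.

The stationary process is Gaussian, with spectrum $S(\omega)=2D(1+\tau^2\omega^2)/[(a-\tau\omega^2)^2+\omega^2]$. The mean of the soft weight decays at the rate given by the Szeg\H{o} formula~\cite{bryc},
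\begin{equation}
\Lambda=\frac12\int\frac{d\omega}{2\pi}\ln\Big[1+\frac{\kappa^2S(\omega)}{2D}\Big]
=\frac{\big(1-2a\tau+\kappa^2\tau^2+2\tau\sqrt{a^2+\kappa^2}\big)^{1/2}-1}{2\tau}.
\end{equation}
The integral is evaluated by factoring the two quartics and using $\int\frac{d\omega}{2\pi}\ln\frac{\omega^2+p^2}{\omega^2+q^2}=p-q$ for $\operatorname{Re}p,\operatorname{Re}q>0$. For large $\kappa$, uniformly in $\tau$,
\begin{equation}
\Lambda=\frac\kappa2-\frac a{2(1+\kappa\tau)}+O\Big(\frac{a^2}\kappa\Big).
\end{equation}
This agrees with the prediction. It also reproduces the order of the error, since the squared width of the soft tube is proportional to $D/\kappa$.

\section{Memory opens an irreversible channel}
\label{sec:irreversible}
Reference~\cite{kim2} finds detailed balance for a symmetric linear drift, and infers that memory in this model is not by itself a source of irreversibility. Theorem~2 lets us test that inference for nonlinear drifts. Heat flow caused by delay is well documented~\cite{rmt,loos}, and Sagawa has developed a stochastic thermodynamics of autoregressive models~\cite{sagawa}. The third derivative of the potential, which appears below, plays a similar role for colored noise~\cite{fodor}.

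Consider the convolution model. Let $\varphi$ be a smooth periodic path and $\tilde\varphi(t)=\varphi(-t)$ its reverse. Give each its own past as context, and let $T$ consist of $n$ periods. The Jacobian terms in Eq.~\eqref{eq:conv} coincide for the two paths. So do the integrals of $|\mu*f|^2$, by Parseval's identity. Only the cross terms differ, and
\begin{equation}
\Sd[\tilde\varphi]-\Sd[\varphi]=n\Sigma[\varphi]+O(\delta^2),\qquad
\Sigma[\varphi]=\frac1D\oint\dot\varphi\cdot\big(\mu_e*f(\varphi)\big)\,dt .
\end{equation}
Here $\mu_e$ is the average of $\mu$ and its reflection, and the integral covers one period. Kolmogorov's cycle condition for detailed balance is that $\Sigma$ vanish on every loop.

Write $\hat\mu_e(\omega)=\int\cos(\omega u)\,\mu(du)$. For the small ellipse $\varphi=x+\alpha(e_1\cos\omega t+e_2\sin\omega t)$,
\begin{equation}
D\Sigma=\pi\alpha^2\hat\mu_e(\omega)\,\big[e_2\cdot\nabla f(x)e_1-e_1\cdot\nabla f(x)e_2\big]+o(\alpha^2).
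\end{equation}
Since $\hat\mu_e(\omega)\ne0$ for small $\omega$, the cycle condition forces $\nabla f$ to be symmetric.

Next take $\varphi=x+\alpha e\,q(t)$ with $q=\cos\omega t+\sin2\omega t$, a loop that encloses no area. The term of order $\alpha^2$ vanishes because $\mu_e$ is even. The harmonics of $q^2$ at frequencies $\omega$ and $2\omega$ are $\sin\omega t+\frac12\cos2\omega t$. Hence
\begin{equation}
D\Sigma=\frac{\pi\alpha^3}2\big[\hat\mu_e(2\omega)-\hat\mu_e(\omega)\big]\,e\cdot\nabla^2f(x)[e,e]+o(\alpha^3).
\end{equation}
If the bracket vanished for all $\omega$, repeated halving would give $\hat\mu_e\equiv1$, that is, $\mu=\mu_\circ$. For any other lag law, the cycle condition forces the cubic form $e\cdot\nabla^2f[e,e]$ to vanish. The tensor $\nabla^2f$ is totally symmetric because $\nabla f$ is symmetric, so $\nabla^2f=0$ by polarization.

Conversely, let $f$ be affine with symmetric Jacobian $A$. The operator $A\,\mu_e*$ is symmetric and commutes with $d/dt$, so $\Sigma=0$.

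\medskip
\noindent\textbf{Corollary} (cycle condition). \emph{Hypotheses: the convolution model with $f\in C^3$ and $\mu\ne\mu_\circ$. Conclusion: $\Sigma$ vanishes on every loop if and only if $f$ is affine with symmetric Jacobian.}
\medskip

For gradient drifts, the reversibility found in Ref.~\cite{kim2} is thus special to quadratic potentials.

\section{Discussion and outlook}
\label{sec:discussion}
The results are theorems about Eq.~\eqref{eq:sde}. Applying them to a trained network requires that its latent rollouts be well described by such an equation on time scales down to $\delta^2/D$. We report no simulations or measurements. We note two uses and two limitations.
\begin{enumerate}
\item \textbf{Measuring the memory.} Take the convolution model with finite mean lag, and a constant path at a zero $z_*$ of $f$. By the horizon-uniform part of Theorem~1, the upper and lower long-time escape rates from the ball of radius $\delta$ both equal
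\begin{equation}
\frac{\lambda_0D}{\delta^2}+\frac\chi2\,\nabla\!\cdot f(z_*)+O(\delta^2).
\end{equation}
Tube escape rates have been measured for colloidal particles~\cite{gladrow}. By Eq.~\eqref{eq:sandwich}, $\chi$ lies between the values of the Laplace transform of $\mu$ at $\bar\gamma D/\delta^2$ and $\gamma_1D/\delta^2$. Varying the radius therefore probes the kernel without a deconvolution.
\item \textbf{Prediction and planning.} In Ref.~\cite{kim1} the most probable path departs from the deterministic rollout through the term $D\nabla(\nabla\!\cdot f)$. In the Euler--Lagrange equation of the limiting action~\eqref{eq:deficit}, this term is multiplied by $\chi$. It is absent at resolutions $\delta\ll\sqrt{D\tau}$, however small $\epsilon$ is.
\item \textbf{Noise and geometry (limitation).} We assume additive isotropic noise and Euclidean tubes. State-dependent noise requires geometric terms~\cite{tw,hzz} that we have not combined with memory.
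\item \textbf{Constants (limitation).} The constants depend on the dimension and on the smoothness bound $M$. The latter can be large for sharp scores or deep stacks.
\end{enumerate}

\section{Conclusion}
\label{sec:conclusion}
For any smooth causal drift with additive isotropic noise, the probability of a narrow tube is governed by the action~\eqref{eq:action}. For regular paths of the attention layer the error is of the optimal order $\delta^2$, whatever the lag laws, and neither separability nor complete monotonicity is needed. The Jacobian term is fixed by the ratio of the memory time to the time $\delta^2/D$ for diffusion across the tube. The local Onsager--Machlup action describes a convolution model with nonconstant divergence exactly in the limit where this ratio vanishes. At any finite ratio, the short-memory limit is a different local action whose weight is given explicitly by Eq.~\eqref{eq:theta}.

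\begin{thebibliography}{99}
\bibitem{vaswani} A. Vaswani \emph{et al.}, Adv. Neural Inf. Process. Syst. \textbf{30} (2017).
\bibitem{om} L. Onsager and S. Machlup, Phys. Rev. \textbf{91}, 1505 (1953).
\bibitem{durr} D. D\"urr and A. Bach, Commun. Math. Phys. \textbf{60}, 153 (1978).
\bibitem{kim1} G. Kim, A path-space formulation of prediction in world models: From a single action to prediction, planning, and irreversibility, arXiv:2606.28751.
\bibitem{kim2} G. Kim, Path-measure dynamics of attention-driven world models: A nonlocal Onsager--Machlup approach, arXiv:2607.02154.
\bibitem{tw} Y. Takahashi and S. Watanabe, in \emph{Stochastic Integrals}, Lecture Notes in Mathematics Vol.~851 (Springer, 1981).
\bibitem{fk} T. Fujita and S. Kotani, J. Math. Kyoto Univ. \textbf{22}, 115 (1982).
\bibitem{sz} L. A. Shepp and O. Zeitouni, Ann. Probab. \textbf{20}, 652 (1992).
\bibitem{ht} K. Hara and Y. Takahashi, Stochastic analysis in a tubular neighborhood or Onsager--Machlup functions revisited, arXiv:1610.06670.
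\bibitem{ka} J. Kappler and R. Adhikari, Stochastic action for tubes: Connecting path probabilities to measurement, arXiv:2006.16816.
\bibitem{rmt} M. L. Rosinberg, T. Munakata, and G. Tarjus, Phys. Rev. E \textbf{91}, 042114 (2015).
\bibitem{ab} S. Aihara and A. Bagchi, IEEE Trans. Autom. Control \textbf{44}, 1955 (1999).
\bibitem{hzz} Q. Huang, A. Zhang, and J. Zimmer, Tube geometry and Onsager--Machlup functionals for degenerate diffusions with multiplicative noise, arXiv:2612.38833.
\bibitem{dutra} D. A. Dutra, B. O. S. Teixeira, and L. A. Aguirre, Automatica \textbf{50}, 1360 (2014).
\bibitem{liu} S. Liu, Q. Lian, J. Duan, and H. Gao, The numerical Onsager--Machlup action functional for Euler discretized SDEs driven by fractional Brownian motion, arXiv:2609.34626.
\bibitem{kps} R. Kupferman, G. A. Pavliotis, and A. M. Stuart, Phys. Rev. E \textbf{70}, 036120 (2004).
\bibitem{pesce} G. Pesce, A. McDaniel, S. Hottovy, J. Wehr, and G. Volpe, Nat. Commun. \textbf{4}, 2733 (2013).
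\bibitem{pinsky} R. G. Pinsky, Ann. Probab. \textbf{13}, 363 (1985).
\bibitem{ds} E. B. Davies and B. Simon, J. Funct. Anal. \textbf{59}, 335 (1984).
\bibitem{gordin} M. I. Gordin, Dokl. Akad. Nauk SSSR \textbf{188}, 739 (1969).
\bibitem{rellich} F. Rellich, Math. Z. \textbf{46}, 635 (1940).
\bibitem{anderson} T. W. Anderson, Proc. Am. Math. Soc. \textbf{6}, 170 (1955).
\bibitem{watson} G. N. Watson, \emph{A Treatise on the Theory of Bessel Functions}, 2nd ed. (Cambridge University Press, 1944), Chap.~15.
\bibitem{bryc} W. Bryc and A. Dembo, J. Theor. Probab. \textbf{10}, 307 (1997).
\bibitem{loos} S. A. M. Loos and S. H. L. Klapp, Heat flow due to time-delayed feedback, Sci. Rep. \textbf{9}, 2491 (2019).
\bibitem{sagawa} T. Sagawa, Stochastic thermodynamics for autoregressive generative models: A non-Markovian perspective, arXiv:2604.07867.
\bibitem{fodor} \'E. Fodor, C. Nardini, M. E. Cates, J. Tailleur, P. Visco, and F. van Wijland, Phys. Rev. Lett. \textbf{117}, 038103 (2016).
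\bibitem{gladrow} J. Gladrow, U. F. Keyser, R. Adhikari, and J. Kappler, Phys. Rev. X \textbf{11}, 031022 (2021).
\end{thebibliography}

\end{document}
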